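# Chaos at Nonlinear NMR in Weak Fields of Arbitrary Period and Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of nuclear magnetization with a dynamic frequency shift is studied near the separatrix, under weak modulation of the longitudinal field and of the transverse amplitude. It is proved that every nonconstant periodic modulation gives positive topological entropy, with one smallness bound for all periods and waveforms. If only one of the two fields is modulated, the solitons of the $z$-component occur with every prescribed sequence of signs. If both are modulated, one loop of the separatrix can be closed exactly, but never both loops.

## 1. Introduction

In magnetically ordered crystals the nuclear precession frequency depends on the longitudinal magnetization, and NMR becomes nonlinear. Ugulava, Chkhaidze, Chotorlishvili and Rostomashvili [1] described the figure-eight separatrix of this motion. In simulations with a weak harmonic longitudinal field they saw solitons of irregularly changing sign, and they concluded that the state cannot be controlled near the separatrix.

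The same equations describe two coupled condensates [2]. In that setting chaos has been studied by Melnikov's method [3–5]. The method fixes the waveform and the period and then lets the amplitude tend to zero. At high frequency its direct use requires an exponentially small amplitude. The theory of exponentially small splitting [6–8] relaxes this requirement for a fixed waveform, provided that a certain constant is nonzero. For the pendulum, [9] treats waveforms without a first harmonic, again under a nondegeneracy condition, and leaves open the cases where that condition fails. Suppression of splitting by a second excitation has been studied in first order [10]. Unsplit separatrices at special parameter values were studied approximately and numerically in [11].

The purpose of this paper is to decide, for all weak periodic modulations at once, whether the motion is chaotic. We show that the entropy vanishes only for constant fields. No nondegeneracy is assumed, and the bound depends on neither the period nor the waveform. For the field of [1], with amplitude $\nu_1$, frequency $\nu$ and dynamic shift $\omega_p$, every sequence of soliton signs occurs whenever
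$$0<\nu_1\le\delta_0\sqrt{\omega_p^2+\nu^2},$$
where $\delta_0$ does not depend on $\nu$. We also show that a second modulation can cancel the splitting of one loop exactly.

Continuation of separatrices towards a complex singularity goes back to Lazutkin [6]. The linear equation for the difference of two invariant graphs is taken from Sauzin [12], and the passage from a topological crossing to entropy follows Burns and Weiss [13]. The new step is to compare the field with its frozen value at every distance from the singularity, and then to invert the Melnikov operator in a Hölder norm. Unlike [7–9], we obtain no asymptotic formula for the splitting. We do not compute $\delta_0$ or the area of the chaotic set.

## 2. Equations of motion and the complex separatrix

We measure frequencies in units of $\omega_p$ and neglect relaxation. In the rotating frame the unit magnetization $\mathbf m=(x,y,z)$ obeys
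$$\dot x=(f-z)y,\qquad \dot y=(z-f)x+ke^{\alpha}z,\qquad \dot z=-ke^{\alpha}y. \tag{1}$$
The detuning $f(t)$ is bounded and measurable. The amplitude modulation $\alpha(t)$ is bounded and Hölder continuous with exponent $1/2$. The system of [1] has $\alpha=0$, $k=\omega_1/2$, $f=\Delta+\nu_1\cos\nu t$, and was simulated at $k=1/2$, $\Delta=0$.

The unperturbed system ($\alpha=0$, $f=\Delta$) conserves $H_0=\frac12(z-\Delta)^2-kx$. We fix $k>0$ and $\Delta$ with
$$k^{2/3}+|\Delta|^{2/3}<1 .$$
Then $k^2/\kappa^2+\Delta^2/(1-\kappa)^2=1$ has a unique root $\kappa\in(0,k^{2/3})$. Define $x_*,z_*$, $\lambda>0$ and $\psi\in(0,\pi)$ by
$$x_*=-\frac k\kappa,\qquad z_*=\frac{\Delta}{1-\kappa},\qquad \lambda^2=\frac{k^2}{\kappa}-\kappa^2,\qquad \lambda\cot\psi=z_*-\Delta .$$
These satisfy $(z_*-\Delta)x_*+kz_*=0$ and $k(x_*+k)=-\lambda^2/\sin^2\psi$. The point $\mathbf m_*=(x_*,0,z_*)$ is a saddle with exponents $\pm\lambda$.

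Put $u=x+iy$, $v=x-iy$. Substitution, using the last two identities, verifies the complex solution
$$u_0=x_*-\frac{\lambda^2}{k\sinh^2\vartheta},\qquad v_0=x_*-\frac{\lambda^2}{k\sinh^2(\vartheta+i\psi)},$$
$$z_0=z_*+i\lambda\,[\coth\vartheta-\coth(\vartheta+i\psi)],\qquad \vartheta=\lambda t/2+\text{const}. \tag{2}$$
Let $a_+=(\pi-\psi)/2$ and $a_-=\psi/2$, so that $a_++a_-=\pi/2$. The magnetization (2) is real on the lines $\operatorname{Im}\vartheta=\pm a_\pm$. These give the two loops of the separatrix hodograph,
$$z_0-z_*=\pm\frac{2\lambda\sin\psi}{\cosh\lambda t\pm\cos\psi}. \tag{3}$$
Between the two lines there is a single pole, $\vartheta=0$. Let $\ell$ be half the smaller of the two heights in (3). A *soliton of sign $\pm$* of a trajectory is a maximal time interval on which $\pm(z-z_*)>\ell$.

For the perturbed system put
$$\phi(t)=\int_0^\infty e^{-r}\,[f(t-r)-\Delta]\,dr,\qquad \mathbf b=(\alpha,\phi).$$
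Then $\dot\phi+\phi=f-\Delta$, so $\phi$ is Lipschitz, and it is constant exactly when $f$ is constant almost everywhere. We shall require only $\mathbf b$ to be small, so short strong pulses are allowed. For the harmonic field $\|\phi\|_\infty=\nu_1/\sqrt{1+\nu^2}$.

Replace $u,v$ by $ue^{i\phi},ve^{-i\phi}$. This rotation leaves $z$ unchanged. It turns (1) into $\dot u=iuH_z$, $\dot z=-iuH_u$, where $v=(1-z^2)/u$ and
$$H=\tfrac12(z-\Delta)^2-\phi z-\tfrac k2\left(e^{\alpha-i\phi}u+e^{\alpha+i\phi}v\right).$$
From now on the time is $\tau=\lambda t/2$. We use the seminorm
$$[\mathbf b]=\sup_{s,\tau}\frac{|\mathbf b(s+\tau)-\mathbf b(s)|}{w(|\tau|)},\qquad w(r)=\sqrt r+r .$$
It is finite, but is not assumed small.

We need coordinates that work up to the pole. Let $\epsilon=\frac12\min(a_+,a_-)$, and let $\mathcal K$ be the compact closure of the image of the strip $-a_--\epsilon\le\operatorname{Im}\vartheta\le a_++\epsilon$ under $p=\tanh\vartheta$. By (2), $p^2u_0$, $pz_0$ and $v_0$ are holomorphic functions of $p$ near $\mathcal K$, and $du_0/dp=2\lambda^2/(kp^3)$. With $\gamma=ik/\lambda^3$ set
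$$u=u_0,\qquad z=z_0+\gamma p\mu\,u_0,\qquad v=v_0-2\gamma p\mu\,z_0-(\gamma p\mu)^2u_0 .$$
For $p\ne0$ this is a locally biholomorphic map from $(p,\mu)$ to the complex sphere $uv+z^2=1$. Since $du\wedge dz/u=(2\gamma\lambda^2/kp^2)\,dp\wedge d\mu$, the equations become
$$\frac{dp}{d\tau}=p^2H_\mu=:F,\qquad \frac{d\mu}{d\tau}=-p^2H_p=:\frac Gp. \tag{4}$$
The function $p^2H$ is holomorphic for $p$ near $\mathcal K$, including $p=0$. Hence so are $F$ and $G$.

For $\mathbf b=0$ the line $\mu=0$ is the separatrix, on which $dp/d\tau=1-p^2$. Therefore
$$H_0=H_0(\mathbf m_*)+(p^{-2}-1)\mu+O(\mu^2),$$
$$F|_{\mathbf b=0}=1-p^2+O(\mu),\qquad G|_{\mathbf b=0}=2\mu+O(\mu^2). \tag{5}$$
On $\mu=0$ the part of $H$ linear in $\mathbf b$ is $-\mathbf b\cdot\mathbf h(\vartheta)$, where
$$\mathbf h=\left(kx_0,\ z_0-\tfrac\lambda2z_0'\right),\qquad {}'=d/d\vartheta .$$
The pair $\vartheta$, $I=\mu/\sinh^2\vartheta$ is canonical: $d\vartheta/d\tau=H_I$ and $dI/d\tau=-H_\vartheta$.

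## 3. Analysis of the perturbed motion near the separatrix

Throughout, $\|\mathbf b\|_\infty\le\delta$ with $\delta$ small. Constants $C$, and those implied by $O(\cdot)$, depend only on $k$ and $\Delta$.

We use the stable manifold theorem for a small bounded perturbation of a saddle (see, e.g., [14]). Exactly one trajectory stays near $\mathbf m_*$ for all time. It is hyperbolic, and it is periodic if $\mathbf b$ is. Follow its unstable curve forward and its stable curve backward along the loop $\pm$. At each time $s$ this gives two analytic arcs $\Gamma^{\rm u}_\pm(s)$, $\Gamma^{\rm s}_\pm(s)$ near the apex of the loop. They are $O(\delta)$-close to the loop in $C^1$. The backward, respectively forward, trajectories of their points are $O(\delta)$-close to unperturbed ones.

Each arc meets the meridian $y=0$ once, transversally, at a point with coordinate $l^{\rm u}_\pm(s)$ or $l^{\rm s}_\pm(s)$. The loop is *unsplit* if $l^{\rm u}_\pm\equiv l^{\rm s}_\pm$. By invariance, the arcs then coincide near the apex. For constant $\mathbf b$ both loops are unsplit, because $H$ is conserved.

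There is $\delta_0=\delta_0(k,\Delta)>0$ for which the following statements hold.

**Theorem 1.** *Let $\alpha$ and $f$ have a common period $T$, and let $\|\mathbf b\|_\infty\le\delta_0$.*

*(a) The stroboscopic (time-$T$) map of (1) has zero topological entropy if and only if $\alpha$ and $f$ are both constant.*

*(b) If exactly one of $\alpha,f$ is nonconstant, then every two-sided sequence of signs is the sequence of signs of the successive solitons of some trajectory. Periodic sequences are realized by periodic trajectories.*

**Theorem 2.** *Let $\|\mathbf b\|_\infty\le\delta_0$, with arbitrary dependence on time. If both loops are unsplit, then $\alpha$ and $f$ are constant. If one loop is unsplit and one of $\alpha,f$ is constant, then so is the other.*

**Theorem 3.** *Let $f$ have period $T$ and let $A=\|f-\Delta\|_\infty\le\delta_0/(1+T)$. For either loop there is a $T$-periodic $\alpha$ of zero mean, with $\|\alpha\|_\infty\le C(1+T)A$, for which this loop is unsplit. If $f$ is nonconstant, the other loop is then split.*

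### 3.1. Continuation to the pole

Let
$$\mathcal C=\{\zeta:\ |\operatorname{Re}\zeta|<|\operatorname{Im}\zeta|,\ -a_--\epsilon<\operatorname{Im}\zeta<a_++\epsilon\},$$
and let $\mathcal C_\pm$ be its upper and lower components. For $\zeta\in\mathcal C$ put $\vartheta=\tau+\zeta$ and $p_0=\tanh\vartheta$. The Melnikov integral is
$$M(s,\zeta)=\int_{-\infty}^\infty\mathbf b(s+\tau)\cdot\mathbf h'(\tau+\zeta)\,d\tau .$$
It vanishes for constant $\mathbf b$. We write $M[\alpha,\phi]$ when the field has to be shown.

**Lemma 1.** *There is $r_0>0$ such that (4), with field $\mathbf b(s+\tau)$, has exactly one solution on $\tau\le0$ with $p(0)=\tanh\zeta$ and $|p/p_0-1|,|\mu|\le r_0$. The same holds on $\tau\ge0$. Their values $\mu^{\rm u},\mu^{\rm s}$ at $\tau=0$ are $O(\delta)$, holomorphic in $\zeta$, and Lipschitz in $\mathbf b$ in the uniform norm. Put*
$$I^{\rm u,s}=\mu^{\rm u,s}/\sinh^2\zeta,\qquad E(s,\zeta)=I^{\rm u}-I^{\rm s}.$$
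*The loop $\pm$ is unsplit if and only if $E\equiv0$ on $\mathbb R\times\mathcal C_\pm$. Moreover,*
$$|M|\le C[\mathbf b]\,|\zeta|^{-3/2},\qquad |E-M|\le C\delta\,[\mathbf b]\,|\zeta|^{-3/2}. \tag{6}$$

*Proof.* We treat $\tau\le0$; the other case is symmetric. Write $p=p_0(1+q)$ and $X=(q,\mu)$. By (4) and (5),
$$\frac{d}{d\tau}(p_0q)=-2p_0^2q+B_0\mu+\mathbf B_1\cdot\mathbf b+N_1,\qquad p_0\frac{d\mu}{d\tau}=2\mu+\mathbf B_2\cdot\mathbf b+N_2 .$$
The coefficients are bounded functions of $p_0\in\mathcal K$, and $\mathbf B_2=p_0\sinh^2\vartheta\ \mathbf h'(\vartheta)$. The terms $N_i(p_0,X,\mathbf b)$ are holomorphic and vanish to second order at $X=\mathbf b=0$, uniformly on $\mathcal K$.

The bounded solutions with $q(0)=0$ are exactly the solutions of
$$\mu=L_2(\mathbf B_2\cdot\mathbf b+N_2),\qquad q=L_1(B_0\mu+\mathbf B_1\cdot\mathbf b+N_1),$$
where
$$L_2g=\sinh^2\vartheta\int_{-\infty}^\tau\frac{g\,d\tau_1}{p_0\sinh^2\vartheta},\qquad L_1g=\frac1{p_0\cosh^2\vartheta}\int_0^\tau g\cosh^2\vartheta\,d\tau_1 .$$
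Let $\varrho=|\tau|+|\zeta|$ and $\bar\varrho=\min(1,\varrho)$. Uniformly on $\mathcal C$, $|p_0|$ is comparable to $\bar\varrho$ and $|\cosh\vartheta|$ to $e^{|\tau|}$. The kernels of $L_2$ and $L_1$ are therefore bounded by
$$C\,\frac{\bar\varrho(\tau)^2}{\bar\varrho(\tau_1)^3}\,e^{-2|\tau-\tau_1|}\quad(|\tau_1|\ge|\tau|),\qquad \frac{C}{\bar\varrho(\tau)}\,e^{-2|\tau-\tau_1|}\quad(|\tau_1|\le|\tau|).$$
Integration shows that $|g|\le\varrho^\beta$ implies $|L_ig|\le C\varrho^\beta$ for $0\le\beta\le1$.

Substituting the equation for $\mu$ into that for $q$ gives
$$X=\mathcal L(\mathbf B\mathbf b+N).$$
Here $\mathcal L$ is linear and is bounded, uniformly in $\zeta$, both in the uniform norm and in the norm $\|g\|_w=\sup|g|/w(\varrho)$. The right side is a contraction of a fixed small ball $\|X\|_\infty\le r_0$. This gives existence, uniqueness, $\|X\|_\infty\le C\delta$, and the stated dependence on $\zeta$ and $\mathbf b$.

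The real trajectories through $\Gamma^{\rm u,s}_\pm(s)$ lift to solutions with $X=O(\delta)$. By uniqueness, the arcs lie on the graphs of $\mu^{\rm u,s}(s,\cdot)$. If the arcs coincide, then $E\equiv0$ on $\mathcal C_\pm$ by the identity theorem. Conversely, on each graph $y$ is $O(\delta)$-close to $y_0(\zeta)$, which has a simple zero at $\pm ia_\pm$. By Rouché's theorem each graph has just one point with $y=0$ near the apex. So $E\equiv0$ implies $l^{\rm u}_\pm\equiv l^{\rm s}_\pm$.

Now let $\tilde X$ be the solution for the frozen field $\tilde{\mathbf b}\equiv\mathbf b(s)$. Then $\|\mathbf b(s+\cdot)-\tilde{\mathbf b}\|_w\le[\mathbf b]$, and pointwise
$$|N(X,\mathbf b)-N(\tilde X,\tilde{\mathbf b})|\le C\delta\left(|X-\tilde X|+|\mathbf b-\tilde{\mathbf b}|\right).$$
The norm $\|X-\tilde X\|_w$ is finite, since $\varrho\ge|\zeta|>0$. We obtain first $\|X-\tilde X\|_w\le C[\mathbf b]$, and then
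$$\|X-\tilde X-\mathcal L\mathbf B(\mathbf b-\tilde{\mathbf b})\|_w\le C\delta[\mathbf b].$$
Take the $\mu$-component at $\tau=0$, where $w(\varrho)\le C|\zeta|^{1/2}$. Subtract the same estimate for $\tau\ge0$ and divide by $\sinh^2\zeta$. The frozen field has $E=0$, and the linear terms add up to $M$. This proves the second bound in (6). The first follows from $\|L_2(\mathbf B_2\cdot(\mathbf b-\tilde{\mathbf b}))\|_w\le C[\mathbf b]$. ∎

### 3.2. Recovering the field from the Melnikov integral

**Lemma 2.** *Let $S_\pm=\sup\theta^{3/2}|M(s,\pm i\theta)|$, taken over $s\in\mathbb R$ and $0<\theta\le a_\pm$. Then $[\mathbf b]\le C(S_++S_-)$. If one component of $\mathbf b$ is constant, then $[\mathbf b]\le C\min(S_+,S_-)$.*

*Proof.* A residue calculation gives, for $0<\theta<\pi$,
$$\int_{-\infty}^\infty\frac{e^{i\omega\tau}\,d\tau}{\sinh^2(\tau+i\theta)}=-\frac{\pi\omega\,e^{\omega(\theta-\pi/2)}}{\sinh(\pi\omega/2)} .$$
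Apply this to (2), with $\zeta=\pm i(a_\pm-d)$ and $0\le d<a_\pm$. The convolution operator $\mathbf b\mapsto M$ acts on Fourier transforms as
$$\hat M=e^{\mp d\omega}\,m_\pm(\omega)\left(\hat\alpha\pm g_\pm(\omega)\hat\phi\right), \tag{7}$$
$$m_\pm=-\frac{i\pi\lambda^2\omega^2\cosh a_\mp\omega}{\sinh(\pi\omega/2)},\qquad g_\pm=\left(\frac2\lambda+i\omega\right)\frac{\tanh a_\mp\omega}{\omega}.$$
Both $m_\pm$ and $g_\pm$ turn into their complex conjugates under $\omega\to-\omega$. Since $\mathbf b$ is real, $\operatorname{Re}M$ is given by (7) with $\cosh d\omega$ in place of $e^{\mp d\omega}$.

The functions $g_+$, $g_-$ and $g_++g_-$ have no real zeros. They and their reciprocals satisfy the symbol estimates $|n^{(r)}(\omega)|\le C_r(1+|\omega|)^{-r}$. Hence $\hat\alpha$ and $\hat\phi$ are linear combinations of $\hat\alpha+g_+\hat\phi$ and $\hat\alpha-g_-\hat\phi$, with coefficients $n$ satisfying the same estimates. If one component is constant, it drops out of $M$, and either expression alone determines the other component.

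Take a smooth even dyadic partition $1=\sum_{j\ge0}\chi_j(\omega)$, where $\chi_0$ is compactly supported and $\chi_j(\omega)=\chi_1(2^{1-j}\omega)$ is supported in $2^{j-1}\le|\omega|\le2^{j+1}$ for $j\ge1$. Put $d_j=a_\pm(1-2^{-j})$. The $j$-th dyadic piece $\mathbf b_j$ of $\mathbf b$ is obtained from $\operatorname{Re}M$ at $d=d_j$ by the multipliers
$$\frac{\chi_j(\omega)\,n(\omega)}{m_\pm(\omega)\cosh d_j\omega}. \tag{8}$$
Because $a_++a_-=\pi/2$,
$$\frac{\sinh(\pi|\omega|/2)}{\cosh a_\mp\omega\,\cosh d_j\omega}=\frac{2e^{a_\pm2^{-j}|\omega|}\,(1-e^{-\pi|\omega|})}{(1+e^{-2a_\mp|\omega|})(1+e^{-2d_j|\omega|})}.$$
So for $j\ge1$, (8) equals $2^{-2j}$ times a function of $2^{-j}\omega$ with fixed compact support and uniformly bounded $C^2$ norm. Its kernel has $L^1$ norm at most $C2^{-2j}$, and the derivative of the kernel at most $C2^{-j}$.

At $d=d_j$ we have $|M|\le C2^{3j/2}S_\pm$. Writing $S$ for the sum of the $S_\pm$ that were used, we get
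$$\|\mathbf b_j\|_\infty\le CS2^{-j/2},\qquad \|\mathbf b_j'\|_\infty\le CS2^{j/2}\qquad(j\ge1).$$
For $j=0$, the product of (8) and $i\omega$ is smooth and compactly supported, so $\|\mathbf b_0'\|_\infty\le CS$. Therefore
$$|\mathbf b(s+\tau)-\mathbf b(s)|\le CS\Big(|\tau|+\sum_{j\ge1}\min(2^{-j/2},2^{j/2}|\tau|)\Big)\le CS\,w(|\tau|).\qquad∎$$

*Proof of Theorem 2.* For an unsplit loop, Lemma 1 gives $S_\pm\le C\delta[\mathbf b]$. In either case of the theorem, Lemma 2 then gives $[\mathbf b]\le C\delta[\mathbf b]$. Since $[\mathbf b]$ is finite, it is zero once $C\delta<1$. ∎

### 3.3. Signs of the solitons

**Lemma 3.** *For periodic $\mathbf b$, the function $l^{\rm u}_\pm-l^{\rm s}_\pm$ either vanishes identically or changes sign at an isolated zero.*

*Proof.* The flow preserves volume in the product of the sphere and the time circle. The unstable trajectories before they reach the meridian, and the stable ones after they leave it, sweep out two annuli. These meet along the periodic trajectory. Together with the strip between the graphs of $l^{\rm u}_\pm$ and $l^{\rm s}_\pm$, they form a closed surface. It is homotopic to the product of the loop and the time circle, so it is homologous to zero and carries zero total flux.

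Only the strip contributes to the flux, and there the flux density has one sign. Hence $l^{\rm u}_\pm-l^{\rm s}_\pm$ vanishes identically or takes both signs.

Near a zero $s_0$, the flow carries pairs (time, point of the meridian) homeomorphically to the sphere at time $s_0$. It takes the two graphs to the analytic arcs $\Gamma^{\rm u,s}_\pm(s_0)$. So every zero is either isolated or interior to the zero set. By connectedness, the zero set is the whole circle or is finite. ∎

*Proof of Theorem 1.* For constant fields the entropy is zero, as it is for every continuous flow on a compact surface [15]. Otherwise, by Theorem 2, at least one loop is split, and in case (b) both are. By Lemma 3, each split loop $\sigma$ gives a homoclinic trajectory along which the invariant curves cross topologically. On it, $z$ and $\dot z$ are $O(\delta)$-close to those of (3). So it has exactly one soliton, of sign $\sigma$, and it crosses the level $|z-z_*|=\ell$ transversally.

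Let $\mathcal P$ be the stroboscopic map. By the Hartman–Grobman theorem, there are continuous coordinates on a square $Q=[-1,1]^2$ around the fixed point in which
$$\mathcal P(\xi,\eta)=(\Lambda\xi,\eta/\Lambda),\qquad|\Lambda|>1 .$$
Take $Q$ so small that trajectories starting in it keep $|z-z_*|<\ell$ for one period. For a common $n$, each of our homoclinic orbits has a point $(\xi_\sigma,0)$ inside $Q$ whose image under $\mathcal P^n$ lies inside $Q$ on the axis $\xi=0$.

By the crossing property, we can choose $r$ small and then $r'$ small so that the box $R_\sigma=[\xi_\sigma-r,\xi_\sigma+r]\times[-r',r']\subset Q$ has these properties:

- $R_\sigma$ is disjoint from the axis $\xi=0$, and $\mathcal P^nR_\sigma\subset Q$.
- The function $\xi\circ\mathcal P^n$ has opposite signs on the two vertical sides of $R_\sigma$, with modulus at least some $r''>0$.
- Trajectories from $R_\sigma$ have exactly one soliton in the next $n$ periods, and its sign is $\sigma$.

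Choose $n_0$ so that $|\Lambda|^{-n_0}$ is less than $r'$, $r''$ and $|\xi_\sigma|-r$. Take any cyclic word $(\sigma_j)$ of split loops and any integers $n_j\ge n_0$. Consider the equations
$$\xi(\mathcal P^nP_j)-\Lambda^{-n_j}\xi(P_{j+1})=0,\qquad \eta(P_{j+1})-\Lambda^{-n_j}\eta(\mathcal P^nP_j)=0$$
for points $P_j\in R_{\sigma_j}$. The first left side has opposite signs on the vertical sides of $R_{\sigma_j}$. The second has opposite signs on the horizontal sides of $R_{\sigma_{j+1}}$. The Poincaré–Miranda theorem gives a solution.

For this solution $\mathcal P^{n+n_j}P_j=P_{j+1}$, and the last $n_j$ steps are made in $Q$. We thus have a periodic trajectory with soliton signs $(\sigma_j)$. Taking $n_j=n_0$ and passing to limits of longer and longer words proves (b).

For (a), use a single box $R_\sigma$. Put $L=n+n_0$ and choose each $n_j$ freely from $\{n_0,\,n_0+L\}$. In the first case $\mathcal P^LP_j\in R_\sigma$. In the second, $\mathcal P^LP_j$ has $|\xi|\le|\Lambda|^{-L}$, and so lies at a fixed positive distance from $R_\sigma$. The number of separated orbit segments of $\mathcal P^L$ therefore grows at least like the Fibonacci numbers. The entropy of $\mathcal P$ is at least $L^{-1}\ln\frac{1+\sqrt5}2>0$. ∎

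### 3.4. Exact closing of one loop

*Proof of Theorem 3.* The symmetry $(y,z,f,\Delta)\to(-y,-z,-f,-\Delta)$ exchanges the loops, so we treat the upper one and write $a=a_+$. For a periodic function $U(s,\theta)$ put
$$\|U\|=\sup\{\theta^{3/2}|U(s,\theta)|:\ s\in\mathbb R,\ 0<\theta\le a+\epsilon/4\}.$$
We regard $E$ and $M$ as such functions by setting $\zeta=i\theta$.

*Step 1: choice of $\alpha$.* Apply the $j$-th multiplier (8), with $n=1$, to the nonzero harmonics of $\operatorname{Re}U(\cdot,a2^{-j})$, and sum over $j$. Call the result $\Pi U$. It is real and has zero mean. The proof of Lemma 2 gives
$$[\Pi U]\le C\|U\|,\qquad \Pi M[\alpha,0]=\alpha\quad\text{for $\alpha$ of zero mean}.$$

We have $\|\phi\|_\infty\le A$ and $[\phi]\le CA$. Let $\mathcal B$ be the set of periodic $\alpha$ with zero mean and $[\alpha]\le C_1A$. It is convex and compact in the uniform norm, and on it we may take $\delta=C(1+C_1)(1+T)A$. Consider the map
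$$\alpha\mapsto\alpha-\Pi E=-\Pi M[0,\phi]-\Pi(E-M). \tag{9}$$
By (6), the image has seminorm at most $CA+C\delta(1+C_1)A$. So (9) maps $\mathcal B$ into itself if $C_1$ is large and $(1+T)A$ is then small enough. The map is continuous, because each term of $\Pi E$ is continuous in $\alpha$ and the $j$-th term is $O(2^{-j/2})$. Schauder's theorem gives an $\alpha$ with $\Pi E=0$.

Put $D=\|E\|$, which is finite by (6). It remains to show that $D=0$.

*Step 2: $E$ is almost holomorphic in $s-i\theta$, and almost real on $\theta=a$.* By uniqueness in Lemma 1, both graphs are invariant under the flow. So $I^{\rm u}$ and $I^{\rm s}$ solve $\partial_sI+\partial_\zeta[H(\zeta,I,\mathbf b(s))]=0$. Subtracting gives
$$\partial_sE+\partial_\zeta(VE)=0. \tag{10}$$
Here $V$ is the average of $H_I=F\cosh^2\zeta$ between the graphs. It is holomorphic on $\mathcal C_+$ and equals $1+O(\delta)$.

Take a point with $|\operatorname{Re}\zeta|\le\frac12\operatorname{Im}\zeta$ and $\operatorname{Im}\zeta\le a+\epsilon/8$. The characteristic $d\zeta/ds=V$ through it reaches the imaginary axis in time $O(|\zeta|)$. On the way $V_\zeta=O(\delta/|\zeta|)$, so both $\operatorname{Im}\zeta$ and $E$ change by factors $1+O(\delta)$. At all such points, therefore,
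$$|E|\le CD|\zeta|^{-3/2}. \tag{11}$$

Next consider complex conjugation of $(x,y,z)$ over the disc $|\zeta-ia|\le\epsilon/2$. On $I=0$ it acts as $\zeta\mapsto\bar\zeta+2ia$. It also conjugates $H_0=H_0(\mathbf m_*)+I+O(I^2)$. So it is an antiholomorphic map of the form
$$(\zeta,I)\mapsto\left(\bar\zeta+2ia+O(I),\ \bar I+O(I^2)\right).$$
It preserves each graph, since each contains a real arc.

Let $\zeta_1$ and $\zeta_2$ be the first coordinates of the images of $(\zeta,I^{\rm u})$ and $(\zeta,I^{\rm s})$. Then
$$\zeta_1-\zeta_2=O(|E(\zeta)|),\qquad I^{\rm u}(\zeta_1)-I^{\rm s}(\zeta_2)=(1+O(\delta))\overline{E(\zeta)}.$$
Since $\partial_\zeta I^{\rm s}=O(\delta)$, it follows that
$$E(s,\zeta_1)=(1+O(\delta))\,\overline{E(s,\zeta)},\qquad \zeta_1=\bar\zeta+2ia+O(\delta). \tag{12}$$
In particular, (11) extends to the whole disc.

Put $Z=s-i\theta$ and $U^*(s,\theta)=\overline{U(s,2a-\theta)}$. Cauchy's estimates, applied to (10)–(12), give
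$$|\partial_{\bar Z}E|\le C\delta D\,\theta^{-5/2}\quad(0<\theta\le a+\epsilon/4),$$
$$|E-E^*|\le C\delta D\quad(|\theta-a|\le\epsilon/4). \tag{13}$$

*Step 3: correction to an exactly holomorphic function.* Choose a smooth $\chi(\theta)$ that vanishes for $\theta\ge a+\epsilon/4$ and satisfies $\chi(\theta)+\chi(2a-\theta)=1$. On $0<\theta<2a$ put $\tilde E=\chi E+(\chi E)^*$.

By (13), $\|\tilde E-E\|\le C\delta D$, and $g=\partial_{\bar Z}\tilde E$ satisfies $|g|\le C\delta D\theta^{-5/2}$ for $\theta<a$. For $\theta>0$ define the weighted Cauchy transform
$$W(Z)=\frac1\pi\iint_{0<\theta'<a}\frac{g(Z')}{Z-Z'}\left(\frac{Z'-\bar Z'}{Z-\bar Z'}\right)^2ds'\,d\theta' .$$
It is periodic in $s$, and $\partial_{\bar Z}W$ equals $g$ for $\theta<a$ and zero for $\theta>a$. The integral of $\theta'^{-1/2}|Z-Z'|^{-1}|Z-\bar Z'|^{-2}$ over $\theta'>0$ converges, and by scaling it equals $C\theta^{-3/2}$. Hence $|W|\le C\delta D\theta^{-3/2}$.

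The function $E_0=\tilde E-W-W^*$ is therefore holomorphic in $Z$, periodic, and real on $\theta=a$. It satisfies $\|E-E_0\|\le C\delta D$.

Expand $E_0=\sum_\omega c_\omega e^{i\omega s}e^{\omega(\theta-a)}$, where $c_{-\omega}=\bar c_\omega$. The function $\Pi E_0$ has Fourier coefficients $c_\omega/m_+(\omega)$ for $\omega\ne0$. By (7),
$$E_0=c_0+M[\Pi E_0,0].$$
Since $\Pi E=0$, we have $[\Pi E_0]=[\Pi(E_0-E)]\le C\delta D$. With (6) this gives $\|E-c_0\|\le C\delta D$.

By Lemma 3 there is a homoclinic point, so $E(s_0,\zeta_0)=0$ for some $s_0$ and some $\zeta_0=ia+O(\delta)$. By (11) and Cauchy's estimate, $|E(s_0,ia)|\le C\delta D$. Hence $|c_0|\le C\delta D$, and so $D\le C\delta D$.

Thus $D=0$, and the upper loop is unsplit by Lemma 1. If $f$ is nonconstant, the lower loop is split by Theorem 2. ∎

Formulas (7) and (9) also give the leading term of the compensating modulation. Take $\omega_1=\omega_p$, $\Delta=0$ and the harmonic field of [1] at a fixed frequency $\nu$. In dimensional units, the loop $\pm$ is closed by
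$$\alpha(t)=\mp\frac{\nu_1}{\nu}\tanh\frac{\pi\nu}{\omega_p}\,\cos\nu t+O(\nu_1^2).$$
The coinciding separatrices then form an invariant closed curve within $O(\delta)$ of that loop. A trajectory starting inside this curve, however close to it, never produces a soliton of the opposite sign.

Thus, solitons with arbitrary sequences of signs arise under every weak nonconstant periodic longitudinal field, with a bound independent of its period and shape. Modulating the transverse amplitude as well cannot remove the chaos altogether, but it can restore one loop of the separatrix as an exact barrier.

## References

[1] A. Ugulava, S. Chkhaidze, L. Chotorlishvili, Z. Rostomashvili, Chaos at nonlinear NMR, arXiv:0902.2909.

[2] A. Smerzi, S. Fantoni, S. Giovanazzi, S. R. Shenoy, Phys. Rev. Lett. 79 (1997) 4950.

[3] V. K. Melnikov, Trans. Moscow Math. Soc. 12 (1963) 1.

[4] F. Kh. Abdullaev, R. A. Kraenkel, Coherent atomic oscillations and resonances between coupled Bose–Einstein condensates with time-dependent trapping potential, arXiv:cond-mat/0004117.

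[5] C. Lee et al., Chaotic atomic population oscillations between two coupled Bose–Einstein condensates with time-dependent asymmetric trap potential, arXiv:quant-ph/0012043.

[6] V. F. Lazutkin, Splitting of separatrices for the Chirikov standard map, VINITI 6372/84 (1984).

[7] A. Delshams, T. M. Seara, Commun. Math. Phys. 150 (1992) 433.

[8] I. Baldomá, E. Fontich, M. Guardia, T. M. Seara, Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results, arXiv:1201.5152.

[9] I. Baldomá, T. M.-Seara, R. Moreno, Splitting of separatrices for rapid degenerate perturbations of the classical pendulum, arXiv:2302.07705.

[10] R. Chacón, Melnikov method approach to control of homoclinic/heteroclinic chaos by weak harmonic excitations, arXiv:nlin/0411052.

[11] V. V. Vecheslavov, B. V. Chirikov, JETP 93 (2001) 649.

[12] D. Sauzin, Ann. Sci. École Norm. Sup. 34 (2001) 159.

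[13] K. Burns, H. Weiss, Commun. Math. Phys. 172 (1995) 95.

[14] K. J. Palmer, J. Differential Equations 55 (1984) 225.

[15] L.-S. Young, Topology 16 (1977) 469.
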